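\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Fop}{\operatorname{F}}
\newcommand{\ux}{\underline{\bm x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Sharp Threshold for Community Detection\\ in Contextual Multi-Layer Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong, Huang and Li determined when hidden communities can be detected and weakly recovered from a Gaussian covariate matrix together with $L$ bounded-degree networks whose labelings are correlated. We give a short, self-contained proof of their theorem.

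Below the threshold, one second moment estimate rules out both tasks. Above it, one matrix solves both: it is the estimator, and its Frobenius norm is the test. This matrix is an average of edge products over a random path, and it is analyzed by a union bound over the pieces that two paths share. The path avoids itself by never repeating a color in a fixed coloring, so the matrix can be computed exactly and deterministically in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Community detection is the task of inferring hidden group labels from noisy pairwise data, and the stochastic block model (SBM) \cite{HLL83} is its standard test case. For two balanced communities and bounded average degree, inference becomes possible at the Kesten--Stigum threshold \cite{MNS15,Mas14,MNS18}. When several sources describe the same subjects, the threshold moves, since sources that are useless one at a time can be informative together.

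For one network accompanied by Gaussian covariates, the threshold was identified in \cite{DMMS18} and proved for bounded degree in \cite{LS23}. Several networks were treated in \cite{MN23} (common labeling) and in \cite{YLS24} (correlated labelings), in both cases with diverging degrees. Gong, Huang and Li \cite{GHL26} then settled the model that combines covariates, correlated labelings and bounded degrees.

Their proof has four parts. The detection lower bound compares all mixed moments of Bernoulli and Gaussian vectors. The recovery lower bound is a reduction that splits the covariate matrix in two. The test counts decorated cycles, and the estimator counts decorated paths and then solves a semidefinite program. The two algorithms need separate variance calculations, and polynomial running time needs a further color-coding analysis, for which \cite{GHL26} refers to the literature. We know of no other proof of the theorem. The present paper replaces these parts by two arguments.
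\begin{itemize}
\item Both lower bounds follow by Cauchy--Schwarz from one sub-Gaussian estimate on the overlaps of two independent labelings.
\item Both upper bounds follow from one inequality about a random path. Its law is chosen so that the probability of containing a given piece cancels the second moment cost of sharing that piece, with an exponential factor to spare.
\end{itemize}
No result on block models or random matrices is used, not even the thresholds for a single network or a single matrix.

\subsection{The model and the main result}\label{subsec:main}

Fix an integer $L\ge1$ and constants $\mu,\gamma>0$, $\rho\in(0,1]$, and $\lambda_\ell>0$, $\epsilon_\ell\in(0,1)$ for $1\le\ell\le L$. Let $n\to\infty$ with $p=n/\gamma$.

\begin{DEF}[Contextual multi-layer SBM]\label{def:model}
Let $\bm x$ be uniform on $\{-1,+1\}^n$. For $1\le \ell\le L$ put $\bm x_\ell(i)=\bm x(i)\bm z_\ell(i)$, where the $\bm z_\ell(i)$ are independent signs of mean $\rho$. Let $\bm u\in\mathbb R^p$ and $\bm Z\in\mathbb R^{n\times p}$ have i.i.d.\ standard normal entries. All these ingredients are independent. Under the planted law $\Pb$ we observe
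\[
\bm Y=\sqrt{\mu/n}\,\bm x\bm u^\top+\bm Z
\]
and graphs $\bm G_1,\dots,\bm G_L$ on $[n]$. Given all of the above, the edge indicators $\bm G_\ell(i,j)$, $i<j$, are independent with means $\frac{\lambda_\ell}{n}(1+\epsilon_\ell\bm x_\ell(i)\bm x_\ell(j))$. Under the null law $\Qb$, we have $\bm Y=\bm Z$ and the $\bm G_\ell(i,j)$ are independent $\mathrm{Bernoulli}(\lambda_\ell/n)$ variables, independent of $\bm Y$.
\end{DEF}

\begin{DEF}\label{def:tasks}
A test $\mathcal A\in\{0,1\}$ achieves \emph{strong detection} if $\Pb(\mathcal A=0)+\Qb(\mathcal A=1)\to0$. An estimator $\mathcal X\in\mathbb R^{n\times n}$ achieves \emph{weak recovery} if, for some constant $c>0$ and all large $n$,
\[
\mathsf{Corr}(\mathcal X):=\E_\Pb\left[\frac{\langle\mathcal X,\bm x\bm x^\top\rangle}{\|\mathcal X\|_{\Fop}\|\bm x\bm x^\top\|_{\Fop}}\right]\ge c\,.
\]
The ratio is read as $0$ when $\mathcal X=0$.
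\end{DEF}

Write $s_0=\mu^2/\gamma$ and $s_\ell=\epsilon_\ell^2\lambda_\ell$ for $1\le\ell\le L$, and set
\begin{equation}\label{eq:F}
F=\max\left\{s_0,\ \max_{1\le\ell\le L}s_\ell,\ s_0+\sum_{\ell=1}^L\frac{\rho^4s_\ell}{1-(1-\rho^4)s_\ell}\right\}.
\end{equation}
If a denominator vanishes, then some $s_\ell>1$, and we count this case as $F>1$.

\begin{thm}[{\cite[main theorem]{GHL26}}]\label{thm:main}
If $F<1$, then no test achieves strong detection and no estimator achieves weak recovery. If $F>1$, then both tasks can be achieved in polynomial time.
\end{thm}

As in \cite{GHL26}, the algorithms may use the model parameters. Running time is measured in arithmetic operations.

We work with the eigenvalue form of the threshold, which appears in \cite{GHL26,YSL26}. Put $\bm x_0=\bm x$, $\rho_0=1$, and $\rho_\ell=\rho$ for $\ell\ge1$. For $0\le \ell,\ell'\le L$ define
\begin{equation}\label{eq:M}
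R_{\ell\ell'}=\E[\bm x_\ell(i)\bm x_{\ell'}(i)]=\begin{cases}1,&\ell=\ell',\\ \rho_\ell\rho_{\ell'},&\ell\ne\ell',\end{cases}
\qquad M_{\ell\ell'}=\sqrt{s_\ell s_{\ell'}}\,R_{\ell\ell'}^2\,.
\end{equation}
Note that $\rho^2\le R_{\ell\ell'}\le1$. Let $\sigma$ be the largest eigenvalue of the symmetric matrix $M$.

\begin{lemma}\label{lem:threshold}
If $F<1$ then $\sigma<1$, and if $F>1$ then $\sigma>1$.
\end{lemma}

This is a rank-one computation, given in Appendix~\ref{app:threshold}.

\begin{remark}
The text of \cite{GHL26} also describes the impossibility of strong detection as $\mathsf{TV}(\Pb,\Qb)=o(1)$. Theorem~\ref{thm:main} refers to Definition~\ref{def:tasks}, which is the definition given there, and the stronger statement cannot hold. Indeed, the number of triangles in $\bm G_1$ is asymptotically Poisson, with mean $(1+\epsilon_1^3)\lambda_1^3/6$ under $\Pb$ and $\lambda_1^3/6$ under $\Qb$ \cite{MNS15}.
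\end{remark}

\begin{remark}
The proof also covers the model without covariates ($\mu=0$). Section~\ref{sec:lower} is unchanged. In Sections~\ref{sec:alg} and~\ref{sec:analysis}, delete the features and the step type $0$, and start the chain of types at $1$.
\end{remark}

\subsection{Discussions and related works}\label{subsec:related}

\noindent{\bf Second moment lower bounds.}
Truncating the prior and linearizing the squared overlap with a Gaussian variable are standard devices; see \cite{BMV18,PWBM18,LS23}. The principle that a bounded second moment also prevents recovery goes back to \cite{BMNN16,BMV18}, and Section~\ref{subsec:lower-recovery} is a direct version of it. Inequality \eqref{eq:subg} is the ``strictly sub-Gaussian overlap'' property of \cite{YLS24}, which \cite{YSL26} establishes for hierarchical sign priors like ours. We include a short proof.

\medskip
\noindent{\bf Path statistics.}
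Self-avoiding walks were brought to block models in \cite{Mas14,MNS18}, and combined with color coding \cite{AYZ95} in \cite{HS17,DHS20}. Walks that mix a network with covariates appear in \cite{LS23}. Weighted paths that switch between correlated sources are due to \cite{Li25,GHL26}, and our statistic is a variant of theirs. Averaging edge products over a \emph{random} path, and bounding the variance through the intersection of two copies, is the method used for synchronization on grids in \cite{AMM18}, which builds on \cite{BPP98}. Color coding with more colors than path vertices is also a known device \cite{HWZ08}.

What we add is a path law that combines these ideas. The layers are chosen by a Markov chain built from the top eigenvector of $M$, so there are no partition functions or automorphism counts. The colors are part of the law, so there is no approximation step. The endpoints are random too, so one estimate serves both tasks and no cycle count or projection is needed.

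\medskip
\noindent{\bf Open problems.}
We do not treat the critical case $F=1$. Also, the exponent of our running time grows as $F\downarrow1$. Spectral algorithms reach the analogous threshold in Gaussian multi-view models \cite{YSL26,DHL26}, and it would be interesting to have one for the present sparse model.

\subsection{Notation and organization}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product of vectors or matrices, $\|\cdot\|$ and $\|\cdot\|_{\Fop}$ for the associated norms, and $\mathbb I$ for the identity matrix. Note that $\|\bm x\bm x^\top\|_{\Fop}=n$. Constants, including those in $O(\cdot)$, depend only on the fixed parameters, and $n$ is always assumed large.

Section~\ref{sec:lower} proves the first half of Theorem~\ref{thm:main}. Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:analysis} analyzes it. Two routine computations are placed in the appendix.

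\section{Information-theoretic lower bound}\label{sec:lower}

In this section $F<1$, so $\sigma<1$. Fix $\beta>1$ with $\beta^2\sigma<1$, and let $\mathcal E=\{\|\bm u\|^2\le\beta p\}$. Chebyshev's inequality gives $\Pb(\mathcal E^c)=O(1/n)$. Write $\ux=(\bm x_0,\dots,\bm x_L)$ and define the truncated likelihood ratio
\[
\Lambda_{\ux}=\E_{\bm u}\left[\mathbf 1_{\mathcal E}\,\frac{\mathrm d\Pb(\,\cdot\mid\ux,\bm u)}{\mathrm d\Qb}\right].
\]
Thus $\E_\Pb[\mathbf 1_{\mathcal E}f]=\E_\Qb\E_{\ux}[\Lambda_{\ux}f]$ for every bounded function $f$ of $\ux$ and the data. Let $\ux'$ be an independent copy of $\ux$. Both lower bounds come from the following estimate.

\begin{proposition}\label{prop:second}
We have $\E_{\ux,\ux'}\big[\big(1+\tfrac1n\langle\bm x,\bm x'\rangle^2\big)\,\E_\Qb[\Lambda_{\ux}\Lambda_{\ux'}]\big]=O(1)$.
\end{proposition}

Define the overlap vector $W\in\mathbb R^{L+1}$ by $W_\ell=\sqrt{s_\ell/n}\,\langle\bm x_\ell,\bm x'_\ell\rangle$ for $0\le\ell\le L$.

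\begin{lemma}\label{lem:replica}
For all $\ux,\ux'$ we have $\E_\Qb[\Lambda_{\ux}\Lambda_{\ux'}]\le e^{\beta\|W\|^2/2}$.
\end{lemma}

This is the usual likelihood ratio calculation; see Appendix~\ref{app:replica}.

\begin{lemma}\label{lem:subg}
For $0<a<1/\sigma$ we have $\E\, e^{a\|W\|^2/2}\le(1-a\sigma)^{-(L+1)/2}$.
\end{lemma}

\begin{proof}
Let $\xi_\ell=\bm x_\ell(1)\bm x'_\ell(1)$. For $B\subset\{0,\dots,L\}$, the mean of $\prod_{\ell\in B}\xi_\ell$ is $\prod_{\ell\in B}\rho_\ell^2$ if $|B|$ is even and $0$ otherwise. For $t\in\mathbb R^{L+1}$, the identity $e^{t_\ell\xi_\ell}=(1+\xi_\ell\tanh t_\ell)\cosh t_\ell$ therefore gives
\begin{align*}
\E\, e^{\langle t,\xi\rangle}&=\Big(\prod_\ell\cosh t_\ell\Big)\sum_{|B|\text{ even}}\ \prod_{\ell\in B}\rho_\ell^2\tanh t_\ell\\
&\le e^{\|t\|^2/2}\prod_{\ell<\ell'}\big(1+\rho_\ell^2\rho_{\ell'}^2|t_\ell t_{\ell'}|\big)
\le\exp\Big(\frac12\sum_{\ell,\ell'}R_{\ell\ell'}^2|t_\ell||t_{\ell'}|\Big).
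\end{align*}
The first inequality holds because $|\tanh t_\ell|\le|t_\ell|$ and every even set can be split into pairs. Take $t_\ell=g_\ell\sqrt{s_\ell/n}$ and multiply over the $n$ independent subjects. This yields
\begin{equation}\label{eq:subg}
\E\, e^{\langle g,W\rangle}\le\exp\Big(\frac12\sum_{\ell,\ell'}M_{\ell\ell'}|g_\ell||g_{\ell'}|\Big)\le e^{\sigma\|g\|^2/2}\qquad\text{for all }g\in\mathbb R^{L+1}.
\end{equation}
Averaging \eqref{eq:subg} over $g\sim\mathcal N(0,a\mathbb I)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
By Lemma~\ref{lem:subg} with $a=\beta^2$, the variable $e^{\beta\|W\|^2/2}$ has bounded $\beta$-th moment. Since $\langle\bm x,\bm x'\rangle$ is a sum of $n$ independent uniform signs, each moment of $\langle\bm x,\bm x'\rangle^2/n$ is bounded. Now apply Lemma~\ref{lem:replica} and H\"older's inequality.
\end{proof}

\subsection{The detection lower bound}

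For any test $\mathcal A$, Cauchy--Schwarz and Proposition~\ref{prop:second} give
\[
\Pb(\mathcal A=1)\le\Pb(\mathcal E^c)+\E_\Qb\big[\mathcal A\cdot\E_{\ux}\Lambda_{\ux}\big]\le O(1/n)+O\big(\Qb(\mathcal A=1)^{1/2}\big).
\]
Hence $\Qb(\mathcal A=1)\to0$ forces $\Pb(\mathcal A=1)\to0$, and strong detection is impossible.

\subsection{The recovery lower bound}\label{subsec:lower-recovery}

Let $\mathcal X$ be any estimator, rescaled so that $\|\mathcal X\|_{\Fop}\in\{0,1\}$, and put $\Psi=\E_{\ux}[\Lambda_{\ux}\,\bm x\bm x^\top]$. By Proposition~\ref{prop:second},
\[
\E_\Qb\|\Psi\|_{\Fop}^2=\E_{\ux,\ux'}\big[\langle\bm x,\bm x'\rangle^2\,\E_\Qb[\Lambda_{\ux}\Lambda_{\ux'}]\big]=O(n).
\]
Therefore
\[
\mathsf{Corr}(\mathcal X)\le\Pb(\mathcal E^c)+\tfrac1n\E_\Qb\langle\mathcal X,\Psi\rangle\le\Pb(\mathcal E^c)+\tfrac1n\big(\E_\Qb\|\Psi\|_{\Fop}^2\big)^{1/2}=O(n^{-1/2}),
\]
and weak recovery is impossible. Both bounds apply equally to randomized procedures. This proves the first half of Theorem~\ref{thm:main}.

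\section{An efficient algorithm based on a random path}\label{sec:alg}

From now on $F>1$, so $\sigma>1$. Fix a constant $\tau>1$ with $\tau^4\le\sigma$, and set
\begin{equation}\label{eq:kq}
k=\lceil2\log_\tau n\rceil,\qquad q=\left\lceil\frac{4k}{1-\tau^{-1}}\right\rceil.
\end{equation}
Both are $O(\log n)$, and $\tau^{-k}\le n^{-2}$.

We place all observations on the edges of one multigraph. Its vertices are the \emph{subjects} $a_1,\dots,a_n$ and the \emph{features} $b_1,\dots,b_p$. Any two subjects are joined by $L$ distinct parallel edges, of \emph{types} $1,\dots,L$. Any subject and any feature are joined by one edge, of type $0$. To each edge $e$ we attach a variable $A_e$ and a number $\kappa_e$:
\begin{align*}
A_e&=\frac{n}{\epsilon_\ell\lambda_\ell}\Big(\bm G_\ell(i,j)-\frac{\lambda_\ell}n\Big),&\kappa_e&=\frac{s_\ell}n,&&\text{if $e=a_ia_j$ has type $\ell\ge1$};\\
A_e&=\sqrt{n/\mu}\;\bm Y(i,j),&\kappa_e&=\frac\mu n,&&\text{if $e=a_ib_j$}.
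\end{align*}

\begin{DEF}[Paths and weights]\label{def:path}
A \emph{path} $I$ is a directed path in this multigraph with no repeated vertex; a single vertex is allowed. Let $|I|$ be its number of edges. Let $r(I)$ be the product of $R_{\ell\ell'}$ over the interior subjects of $I$, where $\ell,\ell'$ are the types of the two edges of $I$ at that subject. Put
\[
X_I=\frac1{r(I)}\prod_{e\in I}A_e,\qquad w(I)=r(I)^2\prod_{e\in I}\kappa_e\,.
\]
\end{DEF}

One may think of $w(I)$ as the signal-to-noise ratio of $X_I$.

\subsection{The statistic}

A \emph{step} leads from one subject to another. A step of type $\ell\ge1$ is one edge of type $\ell$, and a step of type $0$ consists of two edges through a feature.

The matrix $M$ has positive entries, so by the Perron--Frobenius theorem it has a positive eigenvector with eigenvalue $\sigma$. Write this vector as $(\sqrt{s_\ell}\,h_\ell)_{0\le\ell\le L}$. Then $\sum_{\ell'}R_{\ell\ell'}^2s_{\ell'}h_{\ell'}=\sigma h_\ell$, which says that
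\begin{equation}\label{eq:pi}
\pi(\ell,\ell')=\frac{R_{\ell\ell'}^2\,s_{\ell'}\,h_{\ell'}}{\sigma\,h_\ell}
\end{equation}
is a transition matrix on $\{0,\dots,L\}$. Since $\rho^4\le R_{\ell\ell'}^2\le1$, the same equation gives $h_\ell/h_{\ell'}\le\rho^{-4}$ for all $\ell,\ell'$.

Give $a_i$ the color $i\bmod q$ and give $b_j$ the color $j\bmod q$.

\begin{DEF}[The random path]\label{def:nu}
Let $\nu$ be the law of the following path with $k$ steps.
\begin{enumerate}
\item Run the Markov chain $\pi$ from $\omega_0=0$ to obtain the step types $\omega_1,\dots,\omega_k$. These determine which vertices of the path are subjects and which are features.
\item Draw the vertices in order. Each is uniform among the vertices of the required kind whose color has not yet appeared on the path.
\end{enumerate}
\end{DEF}

At most $2k$ colors are forbidden in any draw. Among the $N\in\{n,p\}$ vertices of one kind, they cover at most $2k\lceil N/q\rceil\le4kN/q\le(1-\tau^{-1})N$. So $\nu$ is well defined, and given the types and all earlier vertices,
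\begin{equation}\label{eq:draw}
\text{each subject is drawn with probability at most }\frac\tau n,\text{ and each feature at most }\frac{\gamma\tau}n\,.
\end{equation}
Our statistic is the $n\times n$ matrix
\begin{equation}\label{eq:Phi}
\Phi_{ij}=\sum_{S\text{ from }a_i\text{ to }a_j}\nu(S)\,X_S\,.
\end{equation}

\subsection{The algorithm and its guarantees}

\begin{algorithm}[H]
\caption{Detection and recovery}\label{alg:main}
\begin{algorithmic}[1]
\STATE {\bf Input:} $\bm Y,\bm G_1,\dots,\bm G_L$.
\STATE Compute the matrix $\Phi$ in \eqref{eq:Phi}.
\STATE {\bf Output:} the test $\mathcal A=\mathbf 1\{n\|\Phi\|_{\Fop}\ge\rho^2/2\}$ and the estimator $\mathcal X=\Phi$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
The matrix $\Phi$ can be computed deterministically in polynomial time.
\end{lemma}

\begin{proof}
The \emph{state} of a path after $t$ steps consists of its current subject, the type $\omega_t$, and the set of colors visited. There are at most $n(L+1)2^q=n^{O(1)}$ states. The probability of the next step, the factor by which it multiplies $X_S$, and the next state depend only on $t$, the current state, and that step.

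Fix $a_i$. For each state, let $D_t$ record the sum of (probability)$\,\times\,X_S$ over the $t$-step paths $S$ from $a_i$ that end in that state. We obtain $D_{t+1}$ from $D_t$ by trying the at most $n(L+p)$ steps out of each state. Summing $D_k$ over the states with current subject $a_j$ gives $\Phi_{ij}$.
\end{proof}

The analysis is summarized by the following moment bounds.

\begin{proposition}\label{prop:moments}
Let $T=\langle\Phi,\bm x\bm x^\top\rangle$. Then
\[
\E_\Pb T\ge\rho^2,\qquad\operatorname{Var}_\Pb T=O(k^2/n),\qquad\E_\Pb\|\Phi\|_{\Fop}^2=O(n^{-2}),\qquad\E_\Qb\|\Phi\|_{\Fop}^2=O(n^{-3}).
\]
\end{proposition}

\begin{thm}\label{thm:upper}
If $F>1$, the outputs of Algorithm~\ref{alg:main} satisfy
\[
\Pb(\mathcal A=0)+\Qb(\mathcal A=1)=O\big((\log n)^2/n\big)\qquad\text{and}\qquad\mathsf{Corr}(\Phi)\ge c
\]
for some constant $c>0$.
\end{thm}

Together with Lemma~\ref{lem:time}, this is the second half of Theorem~\ref{thm:main}.

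\begin{remark}
The constants in Sections~\ref{sec:alg} and~\ref{sec:analysis} depend only on $\mu,\gamma,\rho,\tau$. Hence $L\le n^{O(1)}$ and the $\lambda_\ell,\epsilon_\ell$ may vary with $n$, as long as $\sigma\ge\tau^4$ for a fixed $\tau>1$. Given $\pi$, the running time stays polynomial. For comparison, \cite{GHL26} reports time $n^{O(\log L)}$ for recovery when $L=o(\log n)$.
\end{remark}

\section{Statistical analysis of the path average}\label{sec:analysis}

Below, $S$ and $K$ denote paths in the support of $\nu$. If $S$ runs from $a_i$ to $a_j$, put $\widehat X_S=\bm x(i)\bm x(j)X_S$, so that $T=\sum_S\nu(S)\widehat X_S$. Let $S\cap K$ be the graph of common vertices and common edges; parallel edges of different types are not common. Each connected component of $S\cap K$ is a subpath of both $S$ and $K$, up to direction, and may be a single vertex.

The first lemma says that sharing a component $I$ costs at most a constant times $1/w(I)$.

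\begin{lemma}\label{lem:cost}
We have $\E_\Pb\widehat X_S\ge\rho^2$. There is a constant $C$ such that, for all $S$ and $K$,
\[
\E_\Pb\big[\widehat X_S\widehat X_K\big]\le\prod_{I\text{ component of }S\cap K}\frac{C}{w(I)}\,.
\]
\end{lemma}

To record where a piece sits inside a path, start a clock at $0$. Let an edge of type $0$ take time $\frac12$ and any other edge take time $1$, so that step $t$ occupies the interval $[t-1,t]$. A \emph{segment} is a path $I$ together with a starting time in $\{0,\frac12,1,\dots,k\}$. We say that $K$ \emph{contains} the segment if $K$ traverses $I$, in the direction of $I$, from that time on. The second lemma says that this is unlikely enough to pay for the cost.

\begin{lemma}\label{lem:spread}
There is a constant $C$ such that, for every family $\mathcal C$ of vertex-disjoint segments,
\[
\nu\big(K\text{ contains every }I\in\mathcal C\big)\le\prod_{I\in\mathcal C}\frac Cn\,\tau^{-|I|}\,w(I)\,.
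\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:moments}}

Let $C$ work in both lemmas, and put $\zeta(I)=C^2\tau^{-|I|}/n$. Fix $S$. Let $\mathcal I$ be the set of segments whose path is a subpath of $S$, in either direction. For each length there are at most $2(2k+1)^2$ such segments, so $\sum_{I\in\mathcal I}\zeta(I)=O(k^2/n)$. Hence
\begin{equation}\label{eq:total}
\prod_{I\in\mathcal I}\big(1+\zeta(I)\big)=1+O(k^2/n).
\end{equation}
For a path $K$, let $\mathcal C(K)\subset\mathcal I$ be the family of components of $S\cap K$, directed and timed as they occur in $K$. When we multiply the bounds in Lemmas~\ref{lem:cost} and~\ref{lem:spread}, the weights $w(I)$ cancel. This gives the key inequality: for every $\mathcal C\subset\mathcal I$,
\begin{equation}\label{eq:key}
\sum_{K:\,\mathcal C(K)=\mathcal C}\nu(K)\,\E_\Pb\big[\widehat X_S\widehat X_K\big]\le\prod_{I\in\mathcal C}\zeta(I)\,.
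\end{equation}
All of these bounds are uniform in $S$.

\medskip
\noindent{\bf Mean and variance of $T$.}
Lemma~\ref{lem:cost} gives $\E_\Pb T\ge\rho^2$. If $\mathcal C(K)=\emptyset$, then $S$ and $K$ share no vertex, so $\widehat X_S$ and $\widehat X_K$ are independent. Otherwise their covariance is at most $\E_\Pb[\widehat X_S\widehat X_K]$, because both means are positive. Sum \eqref{eq:key} over nonempty $\mathcal C$, use \eqref{eq:total}, and average over $S\sim\nu$. This gives $\operatorname{Var}_\Pb T=O(k^2/n)$.

\medskip
\noindent{\bf The norm under $\Pb$.}
Write $S\approx K$ if the two paths have the same first vertex and the same last vertex. In that case $X_SX_K=\widehat X_S\widehat X_K$, and
\begin{equation}\label{eq:norm}
\|\Phi\|_{\Fop}^2=\sum_{S\approx K}\nu(S)\nu(K)\,X_SX_K\,.
\end{equation}
Fix $S$ again. By \eqref{eq:key}, the term $K=S$ contributes at most $\zeta(S)\le C^2\tau^{-k}/n=O(n^{-3})$ to the expected sum over $K$.

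If $K\approx S$ and $K\ne S$, the two endpoints lie in different components of $S\cap K$. So $\mathcal C(K)$ includes an initial part of $S$ that starts at time $0$ and, as a separate member, a final part of $S$ that ends at time $k$. Each of these two segments is determined by its length. By \eqref{eq:key} and \eqref{eq:total}, such $K$ contribute at most
\[
\Big(\sum_{m\ge0}\frac{C^2\tau^{-m}}n\Big)^2\prod_{I\in\mathcal I}\big(1+\zeta(I)\big)=O(n^{-2}).
\]
Averaging over $S$ gives $\E_\Pb\|\Phi\|_{\Fop}^2=O(n^{-2})$.

\medskip
\noindent{\bf The norm under $\Qb$.}
Under $\Qb$ the $A_e$ are independent and centered, with $\E_\Qb A_e^2\le1/\kappa_e$. Distinct paths $S\approx K$ have different edge sets, so only the terms $K=S$ in \eqref{eq:norm} have nonzero mean. Moreover $\E_\Qb X_S^2\le1/w(S)$. Lemma~\ref{lem:spread} with $\mathcal C=\{S\}$ now gives
\[
\E_\Qb\|\Phi\|_{\Fop}^2\le\sum_S\nu(S)\,\frac{\nu(S)}{w(S)}\le\frac{C\tau^{-k}}n=O(n^{-3}).
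\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:cost}}

Let $\theta=(\ux,\bm u)$. The \emph{labels} at $a_i$ are $\bm x_0(i),\dots,\bm x_L(i)$, and the label at $b_j$ is $\bm u(j)$. Labels at different vertices are independent. For an edge $e$ of type $\ell$, write $\phi_e(a_i)=\bm x_\ell(i)$ and $\phi_e(b_j)=\bm u(j)$ at its endpoints. Given $\theta$, the $A_e$ are independent, and for $e=vv'$,
\begin{equation}\label{eq:edge}
\E_\Pb[A_e\mid\theta]=\phi_e(v)\phi_e(v'),\qquad\E_\Pb[A_e^2\mid\theta]\le\frac{\psi_e}{\kappa_e},
\end{equation}
where
\[
\psi_e=\begin{cases}1+(1-2\lambda_\ell/n)\,\epsilon_\ell\,\bm x_\ell(i)\bm x_\ell(j),&e=a_ia_j\text{ of type }\ell\ge1,\\[2pt] 1+\mu\,\bm u(j)^2/n,&e=a_ib_j.\end{cases}
\]
In the first case we used that a Bernoulli variable $G$ of mean $y(1+\delta)$ satisfies $\E(G-y)^2=y\,[1-y+(1-2y)\delta]$.

\medskip
\noindent{\bf First moment.}
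By \eqref{eq:edge}, $\E_\Pb[\widehat X_S\mid\theta]=r(S)^{-1}\prod_{v\in S}\phi_S(v)$, where $\phi_S(v)$ is a product of two labels at $v$. The mean of $\phi_S(v)$ is
\begin{itemize}
\item the factor of $r(S)$ belonging to $v$, if $v$ is an interior subject;
\item $\E\,\bm u(j)^2=1$, if $v$ is a feature;
\item $R_{0\ell}\in[\rho,1]$ for some $\ell$, if $v$ is an endpoint.
\end{itemize}
By independence, $\E_\Pb\widehat X_S\ge\rho^2$.

\medskip
\noindent{\bf Second moment.}
Call a vertex \emph{private} if it lies on exactly one of $S$ and $K$, and let $\phi(v)$ be its factor $\phi_S(v)$ or $\phi_K(v)$. Replacing each edge variable that occurs once by its conditional mean, we get
\[
\E_\Pb\big[\widehat X_S\widehat X_K\mid\theta\big]=\frac{\prod_{v\text{ private}}\phi(v)}{r(S)r(K)}\cdot\prod_{e\in S\cap K}\E_\Pb[A_e^2\mid\theta]\prod_{v\in S\cap K}\chi(v).
\]
Here $\chi(v)$ collects the remaining labels at a common vertex $v$. It is a sign if $v$ is a subject. If $v=b_j$ has degree $d_j$ in $S\cap K$, then $\chi(v)=\bm u(j)^{4-2d_j}$.

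The fraction depends only on labels at private vertices, so it is independent of the rest. Taking its mean cancels the factors of $r(S)r(K)$ at private vertices, and private endpoints contribute numbers in $(0,1]$. The remaining factors of $r(S)r(K)$ sit at common subjects. At an interior subject of a component $I$, both paths use the two edges of $I$, so these subjects give $r(I)^2$ in total. Each of the at most two ends of $I$ gives at least $\rho^4$. Now bound the signs $\chi(v)$ by $1$ in absolute value and use \eqref{eq:edge}. Since different components have independent labels,
\[
\E_\Pb\big[\widehat X_S\widehat X_K\big]\le\prod_I\frac{\rho^{-8}}{w(I)}\ \E\Big[\prod_{e\in I}\psi_e\prod_{b_j\in I}\bm u(j)^{4-2d_j}\Big].
\]

It remains to see that the last expectation is $O(1)$. It splits into a part that depends on $\ux$ and a part that depends on $\bm u$. The first part equals $1$. Indeed, the edges of $I$ of nonzero type form a forest, and averaging over the labels at a leaf replaces the factor $\psi_e$ of its edge by $1$; we remove that edge and repeat. In the second part, the feature $b_j$ contributes
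\[
\E\big[\bm u(j)^{4-2d_j}(1+\mu\,\bm u(j)^2/n)^{d_j}\big].
\]
This is $1+O(1/n)$ for each of the at most $k=O(\log n)$ features with $d_j=2$. It is $O(1)$ for the at most two features that are ends of $I$. \qed

\subsection{Proof of Lemma~\ref{lem:spread}}

We may assume that some $K$ in the support of $\nu$ contains all of $\mathcal C$. Consider $I\in\mathcal C$, and let $f$ be its number of features. The edges of $I$ lie in $m\ge|I|/2$ consecutive steps. Containing $I$ prescribes the types $\ell_1,\dots,\ell_m$ of these steps, and it prescribes the vertices visited at $|I|+1$ given times. Different segments of $\mathcal C$ concern different times. They also concern different steps, because the two edges of a step of type $0$ share a vertex.

Whatever the earlier types are, the prescribed types occur with conditional probability
\[
\prod_{t=1}^m\pi(\ell_{t-1},\ell_t)=\frac{h_{\ell_m}}{h_{\ell_0}}\,\sigma^{-m}\prod_{t=1}^mR_{\ell_{t-1}\ell_t}^2\,s_{\ell_t}\le\rho^{-4}\,\tau^{-2|I|}\,r(I)^2\prod_{t=1}^ms_{\ell_t},
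\]
where $\ell_0$ is the preceding type. Here we used \eqref{eq:pi}, the bound $\sigma\ge\tau^4$, and the fact that the interior subjects of $I$ are the junctions between its $m$ steps. By \eqref{eq:draw}, given all types and all earlier vertices, the prescribed vertices occur with probability at most $(\tau/n)^{|I|+1}\gamma^f$. Conditioning successively, first on types and then on vertices, we find that the probability in the lemma is at most the product over $I\in\mathcal C$ of
\[
\frac{\rho^{-4}\tau}n\,\tau^{-|I|}\,r(I)^2\cdot\Big(n^{-|I|}\gamma^f\prod_{t=1}^ms_{\ell_t}\Big).
\]

Finally we compare the bracket with $\prod_{e\in I}\kappa_e$, one step at a time. A step of type $\ell\ge1$ contributes $s_\ell/n=\kappa_e$. A full step of type $0$, with its feature, contributes $\gamma s_0/n^2=(\mu/n)^2$, which is the product of its two $\kappa_e$. A half step, which can occur only at an end of $I$, contributes $\gamma s_0/n=\mu\kappa_e$. If $I$ is a single feature, the bracket equals $\gamma$. So the bracket is at most $\max\{1,\mu^2,\gamma\}\prod_{e\in I}\kappa_e$, and the lemma follows. \qed

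\subsection{Proof of Theorem~\ref{thm:upper}}

By Proposition~\ref{prop:moments} and Chebyshev's inequality, $\Pb(T<\rho^2/2)=O(k^2/n)$. Since $T\le n\|\Phi\|_{\Fop}$, this gives $\Pb(\mathcal A=0)=O(k^2/n)$. Markov's inequality gives $\Qb(\mathcal A=1)=O(1/n)$.

For recovery, choose a constant $C_1$ with $\E_\Pb[n^2\|\Phi\|_{\Fop}^2]\le C_1^2$. With probability at least $3/4-o(1)$ we have both $T\ge\rho^2/2$ and $n\|\Phi\|_{\Fop}\le2C_1$. On this event the ratio $T/(n\|\Phi\|_{\Fop})$ is at least $\rho^2/(4C_1)$. The ratio is always at least $-1$, and it is negative with probability $o(1)$. Hence $\mathsf{Corr}(\Phi)\ge\rho^2/(8C_1)$ for large $n$. \qed

\appendix

\section{Supplementary proofs}

\subsection{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

If $s_\ell>1$ for some $0\le\ell\le L$, then $F>1$ and $\sigma\ge M_{\ell\ell}=s_\ell>1$. So assume that all $s_\ell\le1$. Write $M=\Delta+yy^\top$, where $\Delta$ is diagonal with entries $(1-\rho_\ell^4)s_\ell<1$ and $y_\ell=\rho_\ell^2\sqrt{s_\ell}$. Then $\mathbb I-M$ is congruent to $\mathbb I-vv^\top$ with $v=(\mathbb I-\Delta)^{-1/2}y$. Hence $1-\sigma$ has the same sign as $1-\|v\|^2$. Finally,
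\[
\|v\|^2=\sum_{\ell=0}^L\frac{\rho_\ell^4s_\ell}{1-(1-\rho_\ell^4)s_\ell}
\]
is the third entry of the maximum in \eqref{eq:F}. It is below $1$ if $F<1$. It exceeds $1$ if $F>1$, because the other two entries are at most $1$. \qed

\subsection{Proof of Lemma~\ref{lem:replica}}\label{app:replica}

Both $\Lambda_{\ux}$ and $\Qb$ factor over the $L+1$ sources, so it suffices to bound the factor of source $\ell$ by $e^{\beta W_\ell^2/2}$.

For $\bm Y$, given $\bm u$ and an independent copy $\bm u'$, the product of the two Gaussian likelihood ratios has $\Qb$-mean $\exp(\frac\mu n\langle\bm x,\bm x'\rangle\langle\bm u,\bm u'\rangle)$. Drop the restriction on $\bm u'$ and integrate over $\bm u'$. The factor of $\bm Y$ is then at most
\[
\E_{\bm u}\Big[\mathbf 1_{\mathcal E}\exp\Big(\frac{\mu^2\langle\bm x,\bm x'\rangle^2\|\bm u\|^2}{2n^2}\Big)\Big]\le\exp\Big(\frac{\beta\mu^2p}{2n^2}\langle\bm x,\bm x'\rangle^2\Big)=e^{\beta W_0^2/2}.
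\]

For $\bm G_\ell$, put $\xi(i)=\bm x_\ell(i)\bm x'_\ell(i)$. The likelihood ratios of $\mathrm{Bernoulli}(\alpha)$ and $\mathrm{Bernoulli}(\alpha')$ with respect to $\mathrm{Bernoulli}(y)$ have inner product $1+\frac{(\alpha-y)(\alpha'-y)}{y(1-y)}\ge0$. With $y=\lambda_\ell/n$, the factor of $\bm G_\ell$ is therefore
\[
\prod_{i<j}\Big(1+\frac{s_\ell\,\xi(i)\xi(j)}{n-\lambda_\ell}\Big)\le\exp\Big(\frac{s_\ell\,(\langle\bm x_\ell,\bm x'_\ell\rangle^2-n)}{2(n-\lambda_\ell)}\Big)\le e^{\beta W_\ell^2/2}
\]
as soon as $n/(n-\lambda_\ell)\le\beta$. \qed

\end{document}
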